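\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rmi}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand\ps[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\title[A short proof of the variational formulation for Dirac operators]{A short proof of the variational formulation for Dirac operators in bounded domains. Application to a Szeg\"o type inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antunes, Benguria, Lotoreichik and Ourmi\`eres-Bonafos characterized the principal eigenvalue of the planar Dirac operator with infinite mass boundary conditions as the zero of a scalar min-max level, and deduced a Szeg\"o type inequality. We derive their characterization from one integration by parts and the spectral gap. The argument needs no Hardy space, no compactness of the form domain and no auxiliary resolvent. We then obtain their inequality from an explicit test function, without conformal transplantation. This also extends it to multiply connected domains.
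\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations and state of the art}
A graphene quantum dot is commonly modelled by a massless Dirac operator in a planar domain. This operator is not semibounded and its boundary condition couples the two components of a spinor, so good test functions are hard to find. A scalar variational principle which removes both obstacles was proved in \cite{ABLO}. Our purpose is to give a short proof of this principle and of its main application.

Let $\Omega\subset\R^2$ be a bounded, simply connected $C^\infty$ domain, and write its outer unit normal as a complex number $\bn=n_1+\rmi n_2$. Put
\[
 T:=-2\rmi\partial_{\bar z}=-\rmi(\partial_1+\rmi\partial_2),\qquad
 T':=-2\rmi\partial_{z}=-\rmi(\partial_1-\rmi\partial_2).
\]
The infinite mass Dirac operator acts in $L^2(\Omega,\C^2)$ by
\begin{gather*}
 D(v,w):=(T'w,Tv),\\
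 \dom(D):=\{(v,w)\in H^1(\Omega,\C^2): w=\rmi\bn v\text{ on }\partial\Omega\}.
\end{gather*}
It is self-adjoint \cite{BFSV1}, and its spectrum is discrete, symmetric and does not contain $0$. We list the positive eigenvalues with multiplicity as $E_1(\Omega)\leq E_2(\Omega)\leq\cdots$, and omit $\Omega$ when no confusion can arise. For the unit disk $\D$, separation of variables shows that $\kappa:=E_1(\D)\simeq1.435$ is the first positive solution of the Bessel equation $J_0(\kappa)=J_1(\kappa)$; see \cite[Remark 2]{BFSV2} and \cite[Appendix]{LOB}.

The paper \cite{ABLO} has two main results. The first bounds $E_1(\Omega)$ by means of the area $|\Omega|$, the perimeter $|\partial\Omega|$ and the inradius $r_i$. We state it together with the intermediate bound of \cite[\S 6.2]{ABLO}.

\begin{thm}[{\cite[Theorem 3]{ABLO}}]\label{thm:ineq}
With $L:=|\partial\Omega|$ and $A:=\pi r_i^2+|\Omega|$, one has
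\begin{equation}\label{eqn:ineq}
 E_1(\Omega)\leq\frac{L+\sqrt{L^2+8\pi\kappa(\kappa-1)A}}{2A}
 \leq\frac{|\partial\Omega|}{\pi r_i^2+|\Omega|}\,E_1(\D).
\end{equation}
For a disk both inequalities are equalities. For any other domain the first one is strict.
\end{thm}

The second, on which the first rests, is the variational principle. For $E>0$, let $q_E$ be the closure in $L^2(\Omega)$ of the form
\[
 C^\infty(\overline\Omega)\ni u\mapsto
 4\int_\Omega|\partial_{\bar z}u|^2dx-E^2\int_\Omega|u|^2dx+E\int_{\partial\Omega}|u|^2ds,
\]
and set
\[
 \mu(E):=\inf_{u\in\dom(q_E)\setminus\{0\}}\frac{q_E(u)}{\|u\|_{L^2(\Omega)}^2}.
\]
The last sentence of the next statement is \cite[Theorem 4]{ABLO}.

\begin{thm}\label{thm:vf}
For $E>0$ one has
\begin{align}
 \mu(E)&\geq E(E_1-E)\quad\text{if }E\leq E_1,\label{eqn:lower}\\
 \mu(E)&\leq E(E_1-E)\quad\text{if }E\geq E_1.\label{eqn:upper}
\end{align}
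In particular, $\mu(E)=0$ if and only if $E$ is the first non-negative eigenvalue of $D$.
\end{thm}

Min-max principles of this kind go back to Dolbeault, Esteban and S\'er\'e \cite{DES}. The proof in \cite{ABLO} produces a minimizer and turns it into an eigenfunction of $D$. For this it describes $\dom(q_E)$ through a Hardy space, and proves compactness and regularity with Szeg\"o projectors and pseudo-differential calculus. Barbaroux, Le Treust, Raymond and Stockmeyer \cite{BLRS} treat all eigenvalues and allow a magnetic field, again working with Hardy spaces. The operators associated with these forms are studied on $C^2$ domains in \cite{Dur,DMS}. In their preprint on the Faber-Krahn conjecture of \cite{ABLO}, Ammari and Qiu \cite{AQ} show that $q_{E_1}\geq0$ whenever the first component of an eigenfunction has no zero, and prove that this is the case.

The shortest earlier argument we know is that of Krej\v{c}i\v{r}\'ik, Lotoreichik and Sannipoli \cite[Proposition 4.1]{KLS}. They show that $q_E(u)<0$ implies $E_1<E$. Their statement concerns the square, with a mass term, but the reasoning carries over to smooth domains. They introduce a second Dirac operator with a shifted mass, apply its resolvent to $(u,0)$, estimate the result by two Cauchy-Schwarz inequalities, and conclude with the gap inequality $\|D\psi\|\geq E_1\|\psi\|$.

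Our proof also ends with the gap inequality, but the second operator, its resolvent and the two estimates disappear. Let $B_E\geq0$ be the operator associated with $q_E+E^2$. An integration by parts shows that \emph{every} $u\in\dom(B_E)$ satisfies
\[
 D(Eu,Tu)=(B_Eu,E\,Tu).
\]
At $E=E_1$, the terms containing $Tu$ cancel in the gap inequality for this spinor, and $\|B_{E_1}u\|\geq E_1^2\|u\|$ remains. This is the hard half of the theorem. The regularity needed for the identity comes from $D=D^*$, a device used in \cite[\S 2]{BLRS} for null vectors of the form. Applying it to the whole of $\dom(B_E)$ is what makes a minimizer, and hence compactness, unnecessary.

For Theorem \ref{thm:ineq}, the authors of \cite{ABLO} transplant the disk eigenfunction by a conformal map, following Szeg\"o \cite{Sze}, and estimate a power series. We place that eigenfunction on a largest inscribed disk and continue it by a constant. Such a continuation is the idea by which Weinberger \cite{Wei} replaced Szeg\"o's argument for the free membrane. Here it makes every integral explicit, and it removes the need for simple connectedness (Remark \ref{rem:holes}).

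\subsection{Structure of the paper}
Section \ref{sec:prelim} sets up the objects in the statements. The properties of $D$ recalled above are taken as known in \cite{ABLO}. We reprove them, so that no regularity theorem for $D$ is used as a black box. Theorem \ref{thm:vf} is proved in \S\ref{subsec:proof}, and \S\ref{subsec:more} records two by-products. Theorem \ref{thm:ineq} is proved in Section \ref{sec:geom}.

\section{Preliminaries}\label{sec:prelim}

We write $\ps{\cdot}{\cdot}$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$ or $L^2(\Omega,\C^2)$, and add the index $\partial\Omega$ for those of $L^2(\partial\Omega)$. Scalar products are linear in the first argument.

\subsection{Green's formula and the quadratic form}
For $u,w\in H^1(\Omega)$, the divergence theorem applied to $\partial_z(w\bar u)$ gives
\begin{equation}\label{eqn:green}
 \ps{T'w}{u}=\ps{w}{Tu}-\rmi\ps{\overline{\bn}w}{u}_{\partial\Omega}.
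\end{equation}
By the boundary condition, it follows that
\begin{equation}\label{eqn:greenD}
 \ps{T'w}{u}=\ps{w}{Tu}+\ps{v}{u}_{\partial\Omega}\qquad\text{if }(v,w)\in\dom(D).
\end{equation}

Let $V$ be the completion of $C^\infty(\overline\Omega)$ for the norm $(\|u\|^2+\|Tu\|^2+\|u\|_{\partial\Omega}^2)^{1/2}$. The operator $T$ and the trace extend continuously to $V$, so \eqref{eqn:green} and \eqref{eqn:greenD} hold for all $u\in V$. The natural map $V\to L^2(\Omega)$ is injective. Indeed, if $u$ is in its kernel, \eqref{eqn:green} with $w\in C_0^\infty(\Omega)$ gives $Tu=0$, and then general $w$ show that the trace of $u$ vanishes. Thus $\dom(q_E)=V$ for all $E>0$, and $H^1(\Omega)\subset V$ by density and the trace theorem.

On $V$ we have $q_E(u)=b_E(u,u)-E^2\|u\|^2$, where
\[
 b_E(v,u):=\ps{Tv}{Tu}+E\ps{v}{u}_{\partial\Omega}
\]
is closed and non-negative. By the first representation theorem \cite[Chap.~VI, \S 2]{Kat}, there is a self-adjoint operator $B_E\geq0$ such that
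\[
 b_E(v,u)=\ps{v}{B_Eu}\qquad\text{for }u\in\dom(B_E),\ v\in V.
\]
Its domain consists of those $u\in V$ for which $b_E(\cdot,u)$ is $L^2$-continuous, and the bottom of its spectrum is $\mu(E)+E^2$.

\subsection{The Dirac operator}
The next proposition is known \cite{BFSV1,BFSV2}. As in \cite{BFSV1}, we reduce it to the disk. We use the Kellogg-Warschawski theorem \cite[Theorems 3.5 and 3.6]{Pom}: a conformal map of $\D$ onto a domain bounded by a $C^\infty$ Jordan curve extends to a $C^\infty$ diffeomorphism of the closures.

\begin{prop}\label{prop:dirac}
The operator $D$ is self-adjoint, has a compact inverse, and its spectrum is symmetric about $0$. Consequently
\begin{equation}\label{eqn:gap}
 \|D\psi\|\geq E_1\|\psi\|\qquad\text{for all }\psi\in\dom(D).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: $D$ is onto.} Given $F\in L^2(\Omega,\C^2)$, let $\Theta\in H^2(\Omega,\C^2)$ solve $-\Delta\Theta=F$. Since $TT'=T'T=-\Delta$, the $H^1$ functions $v_0:=T'\Theta_2$ and $w_0:=T\Theta_1$ satisfy $(T'w_0,Tv_0)=F$. Hence $(v_0+h,w_0+\bar k)$ is a preimage of $F$ as soon as $h,k\in H^1(\Omega)$ are holomorphic and
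\[
 \bar k-\rmi\bn h=g:=\rmi\bn v_0-w_0\in H^{1/2}(\partial\Omega).
\]
Let $f:\D\to\Omega$ be a Riemann map and $\rho$ a holomorphic square root of $f'$. On the unit circle $\bn\circ f=\zeta f'/|f'|=\zeta\rho/\bar\rho$. In the unknowns $H:=\rho\,(h\circ f)$ and $K:=\rho\,(k\circ f)$, the condition becomes
\[
 \overline K-\rmi\zeta H=\bar\rho\,(g\circ f)=:\sum_{n\in\Z}c_n\zeta^n,\qquad|\zeta|=1.
\]
It is solved by $K=\sum_{n\geq0}\overline{c_{-n}}\,\zeta^n$ and $H=\rmi\sum_{n\geq1}c_n\zeta^{n-1}$. Both lie in $H^1(\D)$ because $\sum|n||c_n|^2<\infty$, and therefore $h,k\in H^1(\Omega)$.

\emph{Step 2: conclusion.} For $\psi=(v,w)\in\dom(D)$, formula \eqref{eqn:greenD} shows that $\ps{D\psi}{\psi}=2\operatorname{Re}\ps{w}{Tv}+\|v\|_{\partial\Omega}^2$ is real, so $D\subset D^*$. By Step 1, $\ker D^*=(\ran D)^\perp=\{0\}$. An onto map has no proper injective extension, so $D=D^*$ and $D$ is bijective. Its inverse is bounded from $L^2$ to $H^1$ by the closed graph theorem, hence compact in $L^2$. Finally, the antiunitary map $(v,w)\mapsto(\bar w,\bar v)$ preserves $\dom(D)$ and anticommutes with $D$, so the spectrum is symmetric.
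\end{proof}

\section{The variational characterization}\label{sec:vf}

\subsection{Proof of the variational principle}\label{subsec:proof}
Fix $E>0$. For $(v,w)\in\dom(D)$ and $u\in V$, multiplying \eqref{eqn:greenD} by $E$ and adding $\ps{Tv}{Tu}$ gives
\begin{equation}\label{eqn:key}
 \big\langle D(v,w),(Eu,Tu)\big\rangle=b_E(v,u)+E\ps{w}{Tu}.
\end{equation}

\begin{lem}\label{lem:key}
If $u\in\dom(B_E)$, then $(Eu,Tu)\in\dom(D)$ and
\[
 D(Eu,Tu)=(B_Eu,E\,Tu).
\]
\end{lem}

\begin{proof}
The right-hand side of \eqref{eqn:key} equals $\ps{(v,w)}{(B_Eu,E\,Tu)}$ for all $(v,w)\in\dom(D)$, and $D^*=D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vf}]
Let $E\leq E_1$ and $u\in\dom(B_E)$. By Lemma \ref{lem:key} and \eqref{eqn:gap},
\[
 \|B_Eu\|^2+E^2\|Tu\|^2\geq E_1^2E^2\|u\|^2+E_1^2\|Tu\|^2,
\]
so $\|B_Eu\|\geq EE_1\|u\|$. As $B_E$ is self-adjoint and non-negative, its spectrum lies in $[EE_1,\infty)$. This is \eqref{eqn:lower}.

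Let $E\geq E_1$ and let $(v,w)$ be an eigenfunction of $D$ for $E_1$. Then $Tv=E_1w$, so $v\neq0$, and \eqref{eqn:key} with $u=v$ reads
\[
 b_E(v,v)=EE_1\|v\|^2-E_1(E-E_1)\|w\|^2\leq EE_1\|v\|^2.
\]
This is \eqref{eqn:upper}. Together, the two bounds show that $\mu$ is positive on $(0,E_1)$, zero at $E_1$ and negative on $(E_1,\infty)$.
\end{proof}

\subsection{The operator domain and the higher eigenvalues}\label{subsec:more}
This paragraph is not used elsewhere. It shows that Lemma \ref{lem:key} also yields the regularity statement at the heart of \cite{ABLO}, and the extension to all eigenvalues announced in \cite[Remark 6]{ABLO} and proved in \cite{BLRS}. Let $\mu_j(E)$ be the $j$-th min-max level of $q_E$.

\begin{corol}
For $E>0$, the operator $B_E$ has compact resolvent and
\[
 \dom(B_E)=\{u\in H^1(\Omega):\partial_{\bar z}u\in H^1(\Omega),\
 2\partial_{\bar z}u+E\bn u=0\text{ on }\partial\Omega\}.
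\]
Moreover, $\mu_j(E)=0$ if and only if $E=E_j$.
\end{corol}

\begin{proof}
The set on the right consists of the $u\in H^1(\Omega)$ with $(Eu,Tu)\in\dom(D)$. It contains $\dom(B_E)$ by Lemma \ref{lem:key}. Conversely, for such a $u$, formula \eqref{eqn:greenD} gives $b_E(u,\chi)=\ps{T'Tu}{\chi}$ for all $\chi\in V$, so $u\in\dom(B_E)$. The resolvent is compact since $\dom(B_E)\subset H^1(\Omega)$. It also follows that $u\mapsto(Eu,Tu)$ maps $\ker(B_E-E^2)$ bijectively onto $\ker(D-E)$.

We finish with the usual counting argument \cite{DES}. For $E<E'$ we have $b_E\leq b_{E'}\leq(E'/E)b_E$, and the eigenvalues $\mu_j(E)+E^2$ of $B_E$ obey the same inequalities. Hence $\mu_j(E)/E$ is continuous, strictly decreasing and tends to $-\infty$. By \eqref{eqn:lower} it is positive on $(0,E_1)$, so it has exactly one zero $e_j$, and $e_1\leq e_2\leq\cdots$. Each $E>0$ occurs in this sequence $\dim\ker(B_E-E^2)=\dim\ker(D-E)$ times. Therefore $e_j=E_j$.
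\end{proof}

\section{A geometric upper bound on the spectral gap}\label{sec:geom}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
\emph{Step 1: the test function.} After a translation, $U:=\{|x|<r_i\}\subset\Omega$. The relations $J_0'=-J_1$ and $(tJ_1)'=tJ_0$ give $\big(t^2(J_0^2+J_1^2)\big)'=2tJ_0^2$. Since $J_0(\kappa)=J_1(\kappa)$, we get
\begin{equation}\label{eqn:bessel}
 \int_0^\kappa J_0(t)^2\,t\,dt=\kappa^2J_0(\kappa)^2.
\end{equation}
In particular $J_0(\kappa)\neq0$, and we may define a real Lipschitz function by
\[
 u(x):=\frac{J_0(\kappa|x|/r_i)}{J_0(\kappa)}\quad\text{for }x\in U,\qquad
 u(x):=1\quad\text{for }x\notin U.
\]
By \eqref{eqn:bessel}, $\int_Uu^2dx=2\pi r_i^2$, so $\|u\|^2=A$. Clearly $\|u\|_{\partial\Omega}^2=L$. In $U$ we have $-\Delta u=(\kappa/r_i)^2u$, and the normal derivative of $u|_U$ on $\partial U$ is $-\kappa/r_i$. As $u$ is real,
\[
 \|Tu\|^2=\int_U|\nabla u|^2dx=\frac{\kappa^2}{r_i^2}\,2\pi r_i^2-\frac{\kappa}{r_i}\,2\pi r_i=2\pi\kappa(\kappa-1).
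\]

\emph{Step 2: the inequalities.} By Theorem \ref{thm:vf},
\begin{equation}\label{eqn:poly}
 0\leq q_{E_1}(u)=2\pi\kappa(\kappa-1)+LE_1-AE_1^2.
\end{equation}
Solving for $E_1$ gives the first inequality in \eqref{eqn:ineq}. Next, $\pi r_i^2\leq|\Omega|$ and the isoperimetric inequality give $2\pi A\leq4\pi|\Omega|\leq L^2$. Since $\kappa>1$, the square root in \eqref{eqn:ineq} is at most $(2\kappa-1)L$, which is the second inequality.

\emph{Step 3: the case of equality.} If $\Omega$ is a disk, scaling gives $E_1=\kappa/r_i=\kappa L/A$, so equality holds throughout. Otherwise $\Omega\setminus\overline U$ is open and non-empty, and we pick $\chi\in C_0^\infty(\Omega\setminus\overline U)$ with $\int\chi\,dx=1$. For real $t$,
\[
 0\leq q_{E_1}(u+t\chi)=q_{E_1}(u)-2tE_1^2+t^2q_{E_1}(\chi).
\]
Taking $t>0$ small shows that $q_{E_1}(u)>0$. Thus \eqref{eqn:poly} is strict, and so is the first inequality in \eqref{eqn:ineq}.
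\end{proof}

\begin{rem}\label{rem:holes}
Both theorems hold for every bounded $C^\infty$ domain. Simple connectedness entered only in Step 1 of Proposition \ref{prop:dirac}. In general, $D$ is self-adjoint on any bounded $C^2$ domain by \cite[Theorem 1.1]{BFSV1}, and its resolvent is compact because $\dom(D)\subset H^1(\Omega,\C^2)$. If $D(v,w)=0$, then \eqref{eqn:greenD} with $u=v$ shows that the harmonic functions $v$ and $w$ have zero trace, so they vanish. Hence Proposition \ref{prop:dirac} remains true and the other proofs are unchanged. For Theorem \ref{thm:ineq}, this removes a hypothesis that the method of \cite{ABLO} required.
\end{rem}

\end{document}
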